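\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ABM}{A_{\rm BM}}
\newcommand{\tz}{\mathfrak t}
\newcommand{\gm}{\mathfrak g}
\newcommand{\Mel}{\mathcal M}

\title[Analytic torsion of cones of exponent at most one]{The analytic torsion of the finite cone of exponent at most one over a compact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute in closed form the $L^2$ analytic torsion of $(0,l]\times W$ with the metric $dx^2+x^{2\kappa}g$, for every real $\kappa<1$. With the known cases of the cone ($\kappa=1$) and of the horn ($\kappa>1$), this covers all real exponents and all perversities. For $0<\kappa<1$ the main term is the torsion of a truncation of the de Rham complex of $W$. When the cohomology is finite dimensional, we extend the formula to metrics that are only asymptotic to the model, up to a local term that vanishes in the absence of resonances. For $\kappa=1$ the extension requires no rate of convergence at the tip.
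\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

Let $(M,g)$ be a compact Riemannian manifold with a flat unitary bundle $E$, and let $\Delta^{(q)}$ be the Hodge--Laplace operator on $E$-valued $q$-forms, with absolute boundary conditions. Its positive eigenvalues define the zeta function $\zeta(s,\Delta^{(q)})$. The \emph{torsion zeta function} and the \emph{analytic torsion} \cite{RS} are
\[
\tz(s)=\frac12\sum_q(-1)^q q\,\zeta(s,\Delta^{(q)}),\qquad \log T(M,g)=\tz'(0).
\]
Fix a basis of the cohomology. Let $\mathcal G_q$ be the Gram matrix of its harmonic representatives in degree $q$, and put $\Det(g)=\prod_q(\det\mathcal G_q)^{(-1)^q/2}$. The anomaly formula of Br\"uning and Ma \cite[Theorem 0.1]{BM} states that
\begin{equation}\label{BM}
\log T(M,g)-\log\Det(g)-\ABM(g)\quad\text{does not depend on } g.
\end{equation}
The \emph{anomaly boundary term} $\ABM(g)$ is $\rk E$ times a scale invariant integral over $\partial M$. Its integrand is a universal polynomial in the curvature of $\partial M$ and the second fundamental form, and vanishes when the latter does. We study the torsion of the following singular spaces.

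\begin{defi}
Let $(W,g)$ be a closed connected oriented Riemannian manifold of dimension $m\ge1$, with a flat unitary bundle $E$. The \emph{finite cone of exponent $\kappa\in\mathbb R$} is $C_l^\kappa(W)=(0,l]\times W$, with the pull back of $E$ and the metric
\[
g_\kappa=dx\otimes dx+x^{2\kappa}g .
\]
We impose absolute conditions at $x=l$, and $\ABM$ refers to this boundary. We write
\[
a=1-\kappa,\qquad b_q=\kappa(m-2q).
\]
\end{defi}

For $\kappa=1$ the spectral theory is due to Cheeger \cite{Che2,Che3}, and the torsion was defined by Dar \cite{Dar}. It was computed by Vertman \cite{Ver}, M\"uller and Vertman \cite{MV}, and Hartmann and Spreafico, whose formula \cite[Theorem 1.1]{HS1} is our starting point. For the comparison with combinatorial torsion see \cite{HS2,Lud}. Spreafico \cite{Spr} later treated all $\kappa>1$.

These metrics only see the middle perversities. The other perversities require $0<\kappa<1$, as in the work of Nagase \cite{Nag} (see also \cite{Bei}). Negative exponents give the Grushin and gas giant metrics, whose scalar Weyl law is studied in \cite{CDHT}. For $\kappa<1$ we know of no earlier computation of the torsion, apart from the cylinder $\kappa=0$. The eigenforms are no longer given by Bessel functions, and the minimal and maximal domains of $d$ differ by an infinite dimensional space.

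\begin{rem}[Ideal boundary conditions]\label{ideal}
A tilde denotes operators on $W$. Fix an orthonormal basis of the coclosed forms on $W$, made of harmonic forms and coexact eigenforms. A basis form $\varphi$ of degree $q$ generates a \emph{block}: the combinations of $\varphi$, $dx\wedge\varphi$, $\tilde d\varphi$, $dx\wedge\tilde d\varphi$ with coefficients depending on $x$. The space of $L^2$ forms is the orthogonal sum of the blocks. On each block $d$ has a maximal domain, and a minimal one, the closure of the elements vanishing near $x=0$.

A \emph{split ideal boundary condition} is a choice of one of the two on each block, the same for all coexact blocks of a given degree. The projections onto the blocks commute with $d$ and preserve supports in $x$, so $d_{\max}$ and $d_{\min}$ are split. So are Cheeger's conditions for $\kappa=1$.

Put $(b,b')=(b_q,b_{q+1})$ for a coexact block and $(b,b')=(b_q,b_q)$ for a harmonic one. The \emph{type} of the block is given by the table
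\[
\begin{array}{c|ccc}
&\text{type }+&\text{type }-&\text{exceptional}\\ \hline
\text{maximal}& b,b'>-1& b'\le-1& b\le-1<b'\\
\text{minimal}& b\ge1& b,b'<1& b<1\le b'
\end{array}
\]
Exceptional blocks are coexact and occur only if $\kappa\le-1/m$. In such a block $\tilde d\varphi$ is in the domain and $\varphi$ is not, so the cohomology of the cone is infinite dimensional. The torsion is still defined by the positive spectrum.
\end{rem}

Let $r_q=\dim H^q(W;E)$ and $\chi=\sum(-1)^qr_q$. Let $r_q^\pm$ be the number of harmonic blocks of degree $q$ and type $\pm$. Let $\lambda_{q,n}$ be the eigenvalues on the coexact $q$-forms of $W$, repeated according to multiplicity. Put
\[
\zeta_q(s)=\sum_n\lambda_{q,n}^{-s},\quad
\gamma_q=\frac{l^{1+b_q}}{1+b_q},\quad
\gm(b)=\frac{2^{b/2}}{\sqrt\pi}\Gamma\Big(\frac{1+b}2\Big),\quad
\omega_q^\pm=\log\big(l^{b_q/2}\gm(\pm b_q)\big).
\]

\begin{theo}\label{t1}
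Let $\kappa<1$, and fix any split ideal boundary condition. The torsion zeta function of $C^\kappa_l(W)$ extends meromorphically to a half plane containing $s=0$, is regular at $s=0$, and
\begin{align*}
\log T(C_l^\kappa(W))={}&\frac12\sum_{q=0}^m(-1)^q\big(r_q^+(\log\gamma_q-\omega_q^+)-r_q^-\omega_q^-\big)+\frac12\sum_{q=0}^{m-1}(-1)^qX_q\\
&+\frac12\chi\log2+\ABM(g_\kappa).
\end{align*}
Terms with $r_q^\pm=0$ are omitted. According as the coexact blocks of degree $q$ are of type $+$, of type $-$, or exceptional,
\begin{align*}
X_q={}&(\omega_{q+1}^+-\omega_q^+)\zeta_q(0)-\zeta_q'(0),\\
X_q={}&(\omega_{q+1}^--\omega_q^-)\zeta_q(0),\\
X_q={}&\Big(\omega_{q+1}^+-\omega_q^-+\log\frac{(2a)^{2\sigma-1}\Gamma(\sigma)}{\Gamma(1-\sigma)}\Big)\zeta_q(0)-(1-\sigma)\zeta_q'(0)
+\sum_n\log\frac{I_{\sigma-1}}{I_{1-\sigma}}\Big(\frac{l^a\sqrt{\lambda_{q,n}}}{a}\Big).
\end{align*}
In the last line $\sigma=(1-b_q)/2a\in(0,1)$, $I_\nu$ is the modified Bessel function, and the series converges absolutely.
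\end{theo}

The second result removes the warped product hypothesis, also for $\kappa=1$. Identify the tangent bundle of the cone isometrically with $\mathbb R\oplus TW$, by means of $\partial_x$ and the vectors $x^{-\kappa}v$, $v\in TW$.

\begin{defi}\label{asym}
Let $\kappa\le1$. A smooth metric $\hat g$ on $(0,l]\times W$ is \emph{asymptotic to $g_\kappa$} if
\[
\hat g=g_\kappa+\sum_{i=1}^Ix^{\delta_i}h_i+h_*,\qquad x^j|\nabla^jh_*|=o(x^{am})\quad(x\to0,\ j\ge0).
\]
Here $\delta_i>0$, the $h_i$ are smooth symmetric forms on $\mathbb R\oplus TW$ independent of $x$, and the norm and connection are those of $g_\kappa$. The metric is \emph{resonant} if a nonempty sum of the $\delta_i$, repetitions allowed, lies in $\{a,2a,\dots,ma\}$.
\end{defi}

Such a metric is quasi-isometric to $g_\kappa$, so it has the same $L^2$ forms and the same ideal boundary conditions.

\begin{theo}\label{t2}
Let $\kappa\le1$, fix a split ideal boundary condition without exceptional blocks, and let $\hat g$ be asymptotic to $g_\kappa$. The torsion zeta function of $\hat g$ is meromorphic for $\Re s>0$. Along the positive real axis it has a limit and a derivative at $s=0$. This derivative is
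\[
\log T(\hat g)=\log T(C_l^\kappa(W))+\log\frac{\Det(\hat g)}{\Det(g_\kappa)}+\ABM(\hat g)-\ABM(g_\kappa)+\rk E\int_W\mathcal L ,
\]
where $\mathcal L$ is a universal local density in finitely many derivatives of $g$ and of the $h_i$. If $\hat g$ is not resonant, the last term is zero.
\end{theo}

\begin{rem}
For $\kappa=1$ there is no resonance, and the hypothesis is just $x^j|\nabla^j(\hat g-g_1)|\to0$ for all $j$. Thus the formula of \cite{HS1} determines the torsion of every metric converging in this sense to an exact cone, however slowly. The earlier deformation results \cite{MV,MaV,HS2} assume an expansion of the metric at the tip.

For $\kappa<1$ the theorem applies to $dx^2+x^{2\kappa}g(x)$ with $g(x)$ smooth on $[0,l]$. There is no local term if $\kappa$ is irrational or $\kappa>1-1/m$. It also applies to $\rho^{-c}\bar g$ on a boundary collar, where $\bar g$ is smooth, $\rho$ is a defining function and $c<2$. In this case $\kappa=-c/(2-c)$ and $\delta_i=ai$.
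\end{rem}

\begin{rem}
We do not compute $\mathcal L$ in the resonant case. It cannot be dropped: for $\kappa=0$, $d_{\max}$ and a smooth metric, it gives the anomaly term of the boundary $x=0$. Nor do we treat deformations in the presence of exceptional blocks.
\end{rem}

Section \ref{s2} interprets the formula. Theorem \ref{t1} is proved in Sections \ref{s3} to \ref{s6}, and Theorem \ref{t2} in Section \ref{s7}.

\section{A geometric interpretation of the formula}\label{s2}

Let $-1/m<\kappa<1$ and take $d_{\max}$. Let $k$ be the largest $q\le m$ with $b_q>-1$. By Lemma \ref{blocks} below, the cohomology of the cone is $H^q(W;E)$ for $q\le k$ and zero otherwise. This is the intersection cohomology with truncation degree $k$. As $\kappa$ runs through $(0,1)$, $k$ takes all integer values in $[m/2,m]$, and $d_{\min}$ gives the degrees $m-1-k$. The only degree left out is $(m-1)/2$ for odd $m$, which is that of $\kappa=1$. Define
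\[
\log T_k(W,g)=-\frac12\sum_{q<k}(-1)^q\zeta_q'(0).
\]
This is the torsion of the truncated complex $\Omega^0\to\dots\to\Omega^{k-1}\to\ker\tilde d|_{\Omega^k}$. With $\zeta_{-1}=\zeta_m=0$, let $\mathfrak a_q=r_q+\zeta_q(0)+\zeta_{q-1}(0)$. This is the constant term of the heat trace on the $q$-forms of $W$, a curvature integral that vanishes for odd $m$.

\begin{theo}\label{t3}
For $-1/m<\kappa<1$ and the maximal domain,
\[
\log T(C_l^\kappa(W))=\log T_k(W,g)+\frac12\sum_{q\le k}(-1)^qr_q\log\gamma_q+\frac12\chi\log2+\ABM(g_\kappa)+B,
\]
where
\[
2B=-\sum_{q\le k}(-1)^q\mathfrak a_q\log\gm(b_q)-\sum_{q>k}(-1)^q\mathfrak a_q\log\gm(-b_q)+(-1)^k\zeta_k(0)\log\frac{\gm(b_k)}{\gm(-b_k)}.
\]
\end{theo}

\begin{proof}
The harmonic blocks with $q\le k$ and the coexact blocks with $q<k$ have type $+$, and the others have type $-$. In Theorem \ref{t1} the terms containing an $\omega_q^\pm$ add up to one half of
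\[
-\sum_{q\le k}(-1)^q\mathfrak a_q\omega_q^+-\sum_{q>k}(-1)^q\mathfrak a_q\omega_q^-+(-1)^k\zeta_k(0)(\omega_k^+-\omega_k^-).
\]
The coefficient of $\log l$ is a multiple of $\sum(-1)^q\mathfrak a_qb_q$. This is clearly zero for odd $m$. For even $m$ it is zero because $\mathfrak a_{m-q}=\mathfrak a_q$ and $b_{m-q}=-b_q$.
\end{proof}

The second term compares the norms of the harmonic forms on the cone and on the section. For even $m$, $T_k$ is the invariant that Dai and Huang \cite{DH} denote by $T_{m-k}$. They introduced it as a formal analogue of the intersection R-torsion of a cone, and Theorem \ref{t3} shows that it occurs in an actual analytic torsion. It takes the place of the anomaly series of \cite{HS1}. The function $\gm$ also occurs for horns \cite{Spr}, weighted there by Betti numbers instead of the $\mathfrak a_q$.

\section{The spectrum and the torsion zeta function}\label{s3}

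Until Section \ref{s7} we assume $\kappa<1$. In $L^2((0,l],x^bdx)$ consider
\[
P_{b,\lambda}=-x^{-b}\partial_xx^b\partial_x+\lambda x^{-2\kappa},\qquad\text{with form}\quad\int_0^l\big(|f'|^2+\lambda x^{-2\kappa}|f|^2\big)x^bdx .
\]
Here $\lambda>0$. We also allow $\lambda=0$, and then read $\kappa=0$, $a=1$ in the statements about $P_{b,0}$. At $x=0$ we take the maximal or the minimal form domain. At $x=l$ we take the Dirichlet or the Neumann condition, written $P^D$, $P^N$. The \emph{index} of the operator is
\[
\nu=\begin{cases}(b-1)/2&\text{if the domain is maximal and } b,\ b-2\kappa>-1,\text{ or minimal and }b\ge1,\\ (1-b)/2&\text{otherwise.}\end{cases}
\]
In the first case $b,\,b-2\kappa>-1$, and in the second $b<1$. Hence $\nu>-\min(1,a)$. The equation $(P_{b,\lambda}+z)u=0$ has the solution
\begin{equation}\label{series}
u(x;z)=x^{\frac{1-b}2+\nu}\sum_{j,k\ge0}c_{jk}(zx^2)^j(\lambda x^{2a})^k,\qquad
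c_{00}=1,\quad c_{jk}=\frac{c_{j-1,k}+c_{j,k-1}}{4(j+ak)(j+ak+\nu)}.
\end{equation}
Since $0<c_{jk}\le C^{j+k}/((j+k)!)^2$, both $u$ and $u'$ are entire in $z$, of order at most $1/2$.

\begin{lem}\label{radial}
The operators $P^D$ and $P^N$ have discrete spectrum. Their eigenvalues are the negatives of the zeros of $u(l;\cdot)$ and $u'(l;\cdot)$ respectively, and these zeros are simple.
\end{lem}

\begin{proof}
We show that $u$ belongs to the operator domain near $0$. By \eqref{series} it has finite form norm. For $f$ in the form domain, $x^bu'\bar f$ has an integrable derivative, hence a limit $c$ at $0$. We must check that $c=0$, and that $u$ lies in the minimal domain when that domain is chosen.

In the first case $u\to1$ and $|x^bu'|\le CV$, where $V(x)=\int_0^x(1+y^{-2\kappa})y^bdy$. If $c\ne0$, then $\int_0|f|^2V'\ge C^{-1}\int_0V'/V^2=\infty$, which is impossible. If $b\ge1$, logarithmic cutoffs show that $u$ is in the minimal domain.

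In the second case $u\sim x^{1-b}$ is in the minimal domain by linear cutoffs, and $x^bu'$ is bounded. As $x^{-b}$ is integrable, $f(0)$ exists and is continuous in the form norm. So it vanishes on the minimal domain. If the domain is maximal, it vanishes because $(1+x^{-2\kappa})x^b$ is not integrable. Thus $c=0$.

The resolvent kernel is therefore built from $u$ and the solution satisfying the condition at $l$. It is meromorphic in $z$, with denominator $u(l;z)$ or $u'(l;z)$. Its poles are simple by self-adjointness.
\end{proof}

In particular the two form domains coincide when $b\ge1$.

\begin{lem}\label{blocks}
On a coexact block of degree $q$ and eigenvalue $\lambda$, the Laplacian is $P^N_{b,\lambda}$ in degree $q$. In degree $q+2$ it is $P^D_{-b',\lambda}$, with the opposite choice of domain at $0$. The positive spectrum in degree $q+1$ is the union of these two spectra. With $\sigma=(1-b)/2a$, the two indices are
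\[
\nu=\epsilon a\sigma,\qquad\nu'=\epsilon'a(\sigma-1),
\]
where $(\epsilon,\epsilon')=(-1,-1)$ for type $+$, $(1,1)$ for type $-$, and $(1,-1)$ for an exceptional block. Coexact blocks of type $\pm$ are acyclic.

On a harmonic block of type $\pm$, the positive spectrum in degrees $q$ and $q+1$ is that of $P^D_{-b,0}$, with index $\pm(1+b)/2$. The kernel is spanned by $\varphi$ for type $+$, and is zero for type $-$.
\end{lem}

\begin{proof}
Let $\mu=\sqrt\lambda$ and $\psi=\tilde d\varphi/\mu$. The coefficients of $\varphi$ and $dx\wedge\varphi$ carry the weight $x^b$, and those of $\psi$ and $dx\wedge\psi$ the weight $x^{b'}$. We have
\[
d(f\varphi)=f'dx\wedge\varphi+\mu f\psi,\qquad d^*(x^{-b'}v\,dx\wedge\psi)=-x^{-b'}v'\psi-\mu x^{-b}v\,dx\wedge\varphi .
\]
The squared norms are the forms of $P_{b,\lambda}$ and $P_{-b',\lambda}$. Taking the adjoint exchanges maximal and minimal at $0$, and imposes $v(l)=0$. The positive spectrum in the middle degree comes from the two ends, as in any Hilbert complex of length two. The indices are read off from the table, since $a(1-\sigma)=(1+b')/2$.

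A closed $L^2$ form of degree $q+1$ in the block is formally $d(f\varphi)$, with $f'\in L^2(x^bdx)$. For type $+$ we have $b>-1$, and Hardy's inequality gives $f\in L^2(x^bdx)$. So $f\varphi$ is in the maximal domain, which is also the minimal one if $b\ge1$, and the form is exact. For type $-$ we have $-b'>-1$, and the same argument for $v$ shows that coclosed forms are coexact.

Harmonic blocks are treated in the same way, using $d^*(x^{-b}v\,dx\wedge\varphi)=-x^{-b}v'\varphi$.
\end{proof}

It follows that
\begin{equation}\label{tz}
\tz(s)=\frac12\sum_{q=0}^{m-1}(-1)^q\sum_nY_q(s;\lambda_{q,n},l)-\frac12\sum_{\text{harmonic blocks}}(-1)^q\zeta(s,P^D_{-b_q,0}),
\end{equation}
where $Y_q(s;\lambda,l)=\zeta(s,P^D_{-b_{q+1},\lambda})-\zeta(s,P^N_{b_q,\lambda})$. Convergence for large $\Re s$ will follow from Proposition \ref{large}.

\section{Zeta determinants of the radial operators}\label{s4}

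Fix $b$ and $\nu$, and write $Z^D(s;\lambda,l)$ and $Z^N(s;\lambda,l)$ for the two zeta functions. Put
\[
w=(z+\lambda x^{-2\kappa})^{1/2},\qquad\rho=\lambda x^{-2\kappa}/w^2 .
\]

\begin{lem}\label{wkb}
Let $0<l_0<x_1\le x_2$ and $\lambda_0>0$. Let $u$ be either \eqref{series} or the solution with a Dirichlet or Neumann condition at $l_0$, and let $M=u'/u$. There is $\varepsilon>0$ such that, as $|z|+\lambda\to\infty$,
\[
M\sim\frac1x\sum_{j\ge-1}p_j(\rho)(xw)^{-j}
\]
uniformly for $x\in[x_1,x_2]$, $\lambda\ge\lambda_0$ and $\Re z\ge-\varepsilon$. The polynomials $p_j$ depend only on $b$ and $\kappa$, and $p_{-1}=1$, $p_0=(\kappa\rho-b)/2$.
\end{lem}

\begin{proof}
We have $xw'=-\kappa\rho w$ and $x\rho'=-2\kappa\rho(1-\rho)$. So the Riccati equation $M'+M^2+bM/x=w^2$ determines the $p_j$ recursively, and the sum $M_J$ over $j\le J$ solves it up to $O(|w|^{-J})$.

Choose $\varepsilon$ so small that $\Re w\asymp|w|\asymp(|z|+\lambda)^{1/2}$ on $[l_0,x_2]$. Let $P^D$ be the operator on the interval ending at $x$, with the condition of $u$ at the left end. Its lowest eigenvalue increases with $\lambda$ and decreases with $x$. Hence $(P^D+z)^{-1}$ is uniformly bounded for small $\varepsilon$.

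Let $v(y)$ be $\exp(-\int_y^xM_J)$ times a cutoff that vanishes for $y\le l_0$ and near $l_0$, and equals $1$ near $[x_1,x_2]$. Then $R=(P+z)v$ is $O(|w|^{-J})$ in $L^2$, and $u/u(x)=v-(P^D+z)^{-1}R$ is bounded in $L^2$. Green's formula gives
\[
x^b\big(M(x)-M_J(x)\big)=\int^x R(y)\frac{u(y)}{u(x)}y^bdy=O(|w|^{-J}).\qedhere
\]
\end{proof}

The next lemma adapts the determinant formula of Lesch \cite{Les} to our potentials.

\begin{lem}\label{det}
Let $0<\delta<\min(a,1/2)$. The functions $Z^D$ and, for $\lambda>0$, $Z^N$ extend to $\Re s>-\delta$ with only one pole, at $s=1/2$. Their values at $0$ do not depend on $\lambda$, and
\[
\det P^D=\frac{\sqrt{2\pi}\,l^{b/2}}{2^\nu\Gamma(1+\nu)}u(l;0),\qquad\det P^N=\frac{\sqrt{2\pi}\,l^{b/2}}{2^\nu\Gamma(1+\nu)}u'(l;0).
\]
\end{lem}

\begin{proof}
Let $z>0$. The part of \eqref{series} with $k=0$ is $u_0=\Gamma(1+\nu)(2/\sqrt z)^\nu x^{(1-b)/2}I_\nu(\sqrt zx)$. The quotient $h=u/u_0$ satisfies
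\[
(x^bu_0^2h')'=\lambda x^{b-2\kappa}u_0^2h,\qquad h(0)=1,\qquad x^bu_0^2h'=O(x^{2\nu+2a}).
\]
Integrate twice, and use $\int_y^\infty x^{-1}I_\nu(x)^{-2}dx=K_\nu(y)/I_\nu(y)$. Gronwall's inequality gives
\[
0\le\log h(l)\le\lambda\int_0^ly^{2a-1}(I_\nu K_\nu)(\sqrt zy)\,dy=O(z^{-\delta}),\qquad z\to\infty .
\]
The integral converges at $0$ because $\nu>-a$. Thus
\[
\log u(l;z)=l\sqrt z-\frac{2\nu+1}4\log z+\log\frac{2^\nu\Gamma(1+\nu)}{\sqrt{2\pi}\,l^{b/2}}+O(z^{-\delta}).
\]
By Lemma \ref{wkb}, $\log u'(l;z)$ has the same expansion with $\frac12\log z$ added. Hadamard's factorisation gives
\[
Z^D(s)=\frac{s\sin\pi s}\pi\int_0^\infty z^{-s-1}\log\frac{u(l;z)}{u(l;0)}dz,\qquad\tfrac12<\Re s<1 .
\]
Inserting the expansion on $[1,\infty)$ continues $Z^D$ to $\Re s>-\delta$. The value at $0$ is the coefficient of $\log z$. The derivative at $0$ is the constant term minus $\log u(l;0)$. The same argument applies to $u'$.
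\end{proof}

The next proposition replaces the uniform Bessel expansions used for $\kappa=1$. Its proof rests on scaling, which turns large $\lambda$ into large $l$.

\begin{prop}\label{large}
Let $Z$ be $Z^D$ or $Z^N$. There are functions $\eta$, $\beta_j$, independent of $\lambda$ and $l$, meromorphic in $\Re s>-\delta$ and regular at $0$, such that
\[
Z(s;\lambda,l)\sim\eta(s)\lambda^{-s/a}+\sum_{j\ge-1}\beta_j(s)\,l^{2\kappa s-aj}\lambda^{-s-j/2},\qquad\lambda\to\infty .
\]
With enough terms, the remainder is smaller than any given power of $\lambda$, locally uniformly in $s$ away from the poles.
\end{prop}

\begin{proof}
Work in a strip $-\delta<\Re s<n$, with $n$ an arbitrary large integer, and put
\[
\Mel[h](s)=\frac{(-1)^{n-1}}{\Gamma(s)\Gamma(n-s)}\int_0^\infty z^{n-s-1}h^{(n)}(z)\,dz .
\]
Then $\Mel[\log(z+c)]=c^{-s}$. So for $\Re s>1/2$ we have $Z^D=\Mel[\log u(l;\cdot)]$, and
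\begin{equation}\label{had}
\partial_lZ^D=\Mel[M(l)],\qquad Z^N-Z^D=\Mel[\log M(l)].
\end{equation}
At $x=l$ the beta integral gives
\begin{equation}\label{beta}
\Mel[\rho^i(lw)^{-j}]=-\frac{\Gamma(s+i+j/2)}{\Gamma(s)\Gamma(i+j/2)}\,l^{2\kappa s-aj}\lambda^{-s-j/2}.
\end{equation}
Suppose $h$ is holomorphic and $O((|z|+\lambda)^{-J})$ in $\Re z\ge-\varepsilon$, with $J>n+1$. By Cauchy's estimate, $\Mel[h]$ is then holomorphic in the whole strip and $O(\lambda^{n-\Re s-J})$.

Dilation of $x$ gives $Z(s;\lambda,l)=\lambda^{-s/a}Z(s;1,l\lambda^{1/2a})$ and $M(x;z,1)=x^{-1}M(1;x^2z,x^{2a})$, where the last argument of $M$ is $\lambda$. Apply Lemma \ref{wkb} at the point $1$, together with \eqref{had} and \eqref{beta}. We get
\[
\partial_xZ^D(s;1,x)\sim\sum_{j\ge-1}c_j(s)x^{2\kappa s-aj-1},\qquad x\to\infty,
\]
where the $c_j$ are regular at $0$ and $c_0=-\kappa s/2$. Integration gives the expansion of $Z^D$, with $\beta_0=-1/4$ and $\beta_j=c_j/(2\kappa s-aj)$ for $j\ne0$. The constant of integration is $\eta(s)$. It is meromorphic and regular at $0$ by Lemma \ref{det}, applied at one value of $x$.

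For $Z^N$ use \eqref{had} and \eqref{beta} again. Indeed $\log M\sim\log w+\sum_{j\ge1}\hat p_j(\rho)(lw)^{-j}$ with polynomials $\hat p_j$, and $\Mel[\log w]=\frac12l^{2\kappa s}\lambda^{-s}$.
\end{proof}

\section{The regular part}\label{s5}

By Lemmas \ref{blocks} and \ref{det}, the determinant of a harmonic block is $\sqrt{2\pi}\,l^{\nu+1/2}/(2^\nu\Gamma(1+\nu))$ with $\nu=\pm(1+b_q)/2$. Its logarithm is
\begin{equation}\label{harm}
\log2+\log\gamma_q-\omega_q^+\quad(\text{type }+),\qquad\log2-\omega_q^-\quad(\text{type }-).
\end{equation}

For a coexact block put $\mu=\sqrt\lambda$. At $z=0$ the series \eqref{series} is
\[
u(x;0)=\Gamma(1+\nu/a)(2a/\mu)^{\nu/a}x^{(1-b)/2}I_{\nu/a}(\mu x^a/a).
\]
Since $(y^\sigma I_{\epsilon\sigma}(y))'=y^\sigma I_{\epsilon(\sigma-1)}(y)$, Lemma \ref{det} gives
\[
e^{Y_q'(0)}=\frac{2^{\nu'}\Gamma(1+\nu')\Gamma(1+\nu/a)}{2^\nu\Gamma(1+\nu)\Gamma(1+\nu'/a)}\Big(\frac{2a}\mu\Big)^{\frac{\nu-\nu'}a}\frac\mu{l^\kappa}\,\frac{I_{\epsilon(\sigma-1)}(\mu l^a/a)}{I_{\epsilon'(\sigma-1)}(\mu l^a/a)}.
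\]
For type $\pm$ the Bessel functions cancel and $\nu'=\nu\pm a$. Using $\Gamma(1+y)=y\Gamma(y)$ we find
\begin{equation}\label{mode}
Y_q'(0;\lambda,l)=c_q+\vartheta_q\log\lambda+S_q(\lambda,l),
\end{equation}
with the following values:
\[
\begin{array}{c|ccc}
&c_q&\vartheta_q&S_q\\ \hline
+&\omega_{q+1}^+-\omega_q^+&1&0\\
-&\omega_{q+1}^--\omega_q^-&0&0\\
\text{exceptional}&\omega_{q+1}^+-\omega_q^-+\log\frac{(2a)^{2\sigma-1}\Gamma(\sigma)}{\Gamma(1-\sigma)}&1-\sigma&\log\frac{I_{\sigma-1}}{I_{1-\sigma}}(\mu l^a/a)
\end{array}
\]
In all cases $c_q+\kappa\log l$ is independent of $l$. Moreover $S_q$ decays exponentially in $\mu$, because $I_{\sigma-1}-I_{1-\sigma}$ is a multiple of $K_{1-\sigma}$.

Now let $\eta$, $\beta_j$ be the coefficients of $Y_q$ given by Proposition \ref{large}, and let $R_J$ be the remainder after the terms $j\le J$. For large $J$,
\begin{equation}\label{sum}
\sum_nY_q(s;\lambda_{q,n},l)=\eta(s)\zeta_q(s/a)+\sum_{j=-1}^J\beta_j(s)l^{2\kappa s-aj}\zeta_q(s+j/2)+\sum_nR_J(s;\lambda_{q,n},l).
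\end{equation}
By Weyl's law on $W$, this continues the left side to $\Re s>-\delta$. Recall that $Y_q(0)$ is independent of $\lambda$ and that $Y_q'(0)$ is given by \eqref{mode}. Uniqueness of asymptotic expansions in $\lambda$ forces
\begin{gather*}
\beta_j(0)=\beta_j'(0)=0\quad(j\ne0),\qquad R_J'(0)=S_q,\\
\vartheta_q=-\eta(0)/a-\beta_0(0),\qquad c_q=\eta'(0)+\beta_0'(0)+2\kappa\beta_0(0)\log l .
\end{gather*}
The function $\zeta_q$ is an alternating sum of zeta functions of Laplacians on $W$, so it has simple poles and is regular at $0$. Hence \eqref{sum} is regular at $0$, with derivative
\[
c_q\zeta_q(0)-\vartheta_q\zeta_q'(0)+\sum_nS_q(\lambda_{q,n},l)+\frac12\sum_{j\ne0}\beta_j''(0)\,l^{-aj}\operatorname*{Res}_{s=j/2}\zeta_q(s).
\]
The first three terms are $X_q$. With \eqref{tz} and \eqref{harm} this proves Theorem \ref{t1}, except that in place of $\ABM(g_\kappa)$ we have a finite sum $\mathcal P(l)=\sum_{j\ne0}\pi_jl^{-aj}$ with constant coefficients.

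\section{Identification of the anomaly boundary term}\label{s6}

As in \cite{MV,HS1}, we compare with the frustum $[l_0,l]\times W$, with the metric $g_\kappa$ and absolute conditions. Fix $l_0>0$. Write $\equiv$ for equality of functions of $l$ modulo linear combinations of $1$ and $\log l$. By homogeneity, the anomaly term $A(l)=\ABM(g_\kappa)$ of the boundary $x=l$ is a polynomial in $l^{-a}$ without constant term. By \eqref{BM},
\[
\log T([l_0,l]\times W)\equiv\frac12\sum_q(-1)^qr_q\log\int_{l_0}^lx^{b_q}dx+A(l).
\]

Formula \eqref{tz} holds for the frustum, with functions $\widetilde Y_q$, each radial operator having the same condition at both ends. We use the classical formulas for regular problems (see \cite{Les}). For the solution of $P_{b,\lambda}u=0$ satisfying the condition at $l_0$,
\[
\det P^{DD}=2(l/l_0)^{b/2}\frac{u(l)}{u'(l_0)},\qquad\det P^{NN}=2(l/l_0)^{b/2}\frac{u'(l)}{u(l_0)}.
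\]
A harmonic block thus has determinant $2(ll_0)^{-b_q/2}\int_{l_0}^lx^{b_q}dx$. So the contribution $\widetilde{\mathcal Y}(l)$ of the coexact blocks to the torsion of the frustum satisfies $\widetilde{\mathcal Y}\equiv A$. For the cone, Section \ref{s5} gives $\mathcal Y\equiv\mathcal S+\mathcal P$, where $\mathcal S(l)=\frac12\sum_{q,n}(-1)^qS_q(\lambda_{q,n},l)$.

If $P_{b,\lambda}u=0$, then $v=x^bu'$ satisfies $v'=\lambda x^{b'}u$ and $P_{-b',\lambda}v=0$. Hence
\[
\widetilde Y_q'(0;\lambda,l)=\log\lambda-\kappa\log(ll_0).
\]
Let $l_0<l<l'$. By Lemma \ref{wkb}, the functions $M$ of the cone and of the frustum differ by $O((|z|+\lambda)^{-\infty})$ on $[l,l']$. By \eqref{had}, the increment of $Y_q-\widetilde Y_q$ from $l$ to $l'$ is then $O(\lambda^{-\infty})$, locally uniformly in $\Re s>-\delta$. Its sum over the $\lambda_{q,n}$ may therefore be differentiated term by term at $s=0$. By \eqref{mode}, each term gives the increment of $S_q$. So $\mathcal Y-\widetilde{\mathcal Y}\equiv\mathcal S$.

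Thus $\mathcal P\equiv A$. Both sides are combinations of nonzero powers of $l$, so $\mathcal P=A$. This completes the proof of Theorem \ref{t1}.

\section{The deformed cone}\label{s7}

From now on $\kappa\le1$, and there are no exceptional blocks. The torsion zeta function of $g_\kappa$ is regular at $0$, by Theorem \ref{t1} if $\kappa<1$ and by \cite{Dar,MV,HS1} if $\kappa=1$.

\subsection{Change of inner product}
A metric quasi-isometric to $g_\kappa$ has inner product $\langle G\cdot,\cdot\rangle$, with $G$ bounded, positive and invertible. The operator $d$ is unchanged. Let $\Delta_G$ be the new Laplacian.

On pairs of forms put $\mathsf d(\omega,\eta)=(d\omega,\omega-d\eta)$. This is an acyclic complex, whose Laplacian is $1+\Delta$ on each component. Let $Q$ be the orthogonal projection onto $\ker\mathsf d$, and let $K=\mathsf d^*(1+\Delta)^{-1}$ be the partial inverse of $\mathsf d$. For the new inner product the corresponding operators, and the resolvent, are
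\begin{equation}\label{res}
\begin{gathered}
Q_G=Q(1-Q+QGQ)^{-1}QG,\qquad K_G=(1-Q_G)KQ_G,\\
R_G:=(1+\Delta_G)^{-1}=K_GG^{-1}K_G^*G+G^{-1}K_G^*GK_G .
\end{gathered}
\end{equation}
If $G$ depends smoothly on parameters, then $R_G$ and its derivatives are bounded in operator norm, and are $O(\|K\|_{2p}^2)$ in the Schatten norm $\|\cdot\|_p$. Also $\|K\|_{2p}^{2p}=\Tr(1+\Delta)^{-p}$, the trace being taken on one component.

\begin{lem}\label{trace}
Let $p$ be a large integer. On a coexact block with $l=1$ and $\lambda=\mu^2$, we have $\Tr(1+\Delta)^{-p}\le C(1+\mu)^{-m-1}$ for all $\mu>0$. For metrics uniformly quasi-isometric to $g_\kappa$, the Laplacian $\Delta_{(r)}$ of $(0,r]\times W$ satisfies
\[
\Tr(1+r^2\Delta_{(r)})^{-p}\le Cr^{-am},\qquad0<r\le l .
\]
\end{lem}

\begin{proof}
The block is acyclic, by Lemma \ref{blocks} if $\kappa<1$ and by \cite{Che2} if $\kappa=1$. So it suffices to consider the two radial operators. By the min-max principle, the eigenvalues of $P_{b,\lambda}$ are at least those of the maximal $P^N_{b,0}$, which grow quadratically. If $\kappa\ge0$ they exceed them by at least $\lambda$, and the first bound follows. If $\kappa<0$, use this comparison for bounded $\lambda$, and Proposition \ref{large} at $s=p$ for large $\lambda$.

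Dilation identifies $(0,r]\times W$ with the unit cone over $(W,r^{-2a}g)$. By Weyl's law, $\sum_n(1+r^a\sqrt{\lambda_{q,n}})^{-m-1}\le Cr^{-am}$. This proves the second bound for $g_\kappa$, and \eqref{res} gives it in general.
\end{proof}

\subsection{The variation of the torsion}
Let $g_{(0)}$, $g_{(1)}$ be asymptotic to $g_\kappa$, and let $g_{(u)}=(1-u)g_{(0)}+ug_{(1)}$. Put
\[
\alpha_u=G_u^{-1}\partial_uG_u=\star_u^{-1}\partial_u\star_u,\qquad F(t)=\int_0^1\Str(\alpha_ue^{-t\Delta_u})\,du .
\]
The variation formula of \cite{RS,Che1} holds here: for large $\Re s$,
\begin{equation}\label{var}
\tz_1(s)-\tz_0(s)=-\frac s{2\Gamma(s)}\int_0^\infty t^{s-1}(F(t)-F(\infty))\,dt,\qquad F(\infty)=2\log\frac{\Det(g_{(1)})}{\Det(g_{(0)})}.
\end{equation}
To see this, consider the fixed space $\operatorname{im}d$. The inverses of the eigenvalues $\xi$ of $\Delta_u$ on it are the eigenvalues of the compact form $\eta\mapsto\min\{\|\omega\|_u^2:d\omega=\eta\}$ relative to $\|\eta\|_u^2$. Both forms are analytic in $u$. By Rellich's theorem the eigenvalues form analytic branches, and
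\[
\partial_u\log\xi=\frac{\langle\alpha_u\eta,\eta\rangle_u}{\|\eta\|_u^2}-\frac{\langle\alpha_u\omega,\omega\rangle_u}{\|\omega\|_u^2},
\]
where $\eta$ is the eigenform and $\omega$ its minimal primitive. This is bounded, so we may sum over the branches, and get $\partial_u\tz_u=-\frac s2\Str(\alpha_u\Delta_u^{-s})$. The value of $F(\infty)$ follows because harmonic representatives minimise the norm.

We use three standard local facts, all uniform in $u$.

(a) Lipschitz functions of $x$ preserve the domain of $D=d+d^*$, with bounded commutator. So $e^{iyD}$ has finite propagation speed in $x$. Hence there is $c>0$ with the following property. If $\hat\phi$ is supported in $[-cr,cr]$, then $\phi(D)$ acts on forms supported in $x\le r/2$ exactly as it does on $(0,r]\times W$.

(b) Since $\kappa\le1$, the balls of radius comparable to $x$, rescaled by $1/x$, have uniformly bounded geometry. By \cite{CGT}, for $x\le l/2$ and $t\le16x^2$, the pointwise supertrace of $\alpha_ue^{-t\Delta_u}$ is
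\begin{equation}\label{loc}
\sum_{k<N}t^{k-\frac{m+1}2}v_k+O\big(|\alpha_u|x^{-m-1}(t/x^2)^{N-\frac{m+1}2}\big),\qquad|v_k|\le C|\alpha_u|x^{-2k},
\end{equation}
where the $v_k$ are the usual local coefficients.

(c) If $m+1$ is even, all $v_k$ vanish. Indeed $\star$ preserves the parity of the degree, commutes with the formal Laplacian and anticommutes with $\alpha_u$. So \eqref{loc} never has a term with $2k=m+1$.

Fix a smooth cutoff $\theta$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Let $F_{\rm tip}$ be $F$ with $\theta(x/l)$ inserted in the trace. The difference $F-F_{\rm tip}$ has the classical expansion, and by (c) its constant term is a local integral over $x=l$. Apply \eqref{BM} and \eqref{var} to a frustum, with a family that equals $g_{(u)}$ near $x=l$ and is constant near the other end. This shows that the constant term is $-2(\ABM(g_{(1)})-\ABM(g_{(0)}))$.

We say that $F_{\rm tip}$ \emph{has constant term} $c_0$ if, as $t\to0$, it equals $c_0+o(1)$ plus a finite combination of functions $t^{-e}$ and $t^{-e}\log t$ with $e>0$. In that case \eqref{var} is meromorphic for $\Re s>0$, and
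\begin{equation}\label{step}
\lim_{s\to0^+}\frac{\tz_1(s)-\tz_0(s)}s=\log\frac{\Det(g_{(1)})}{\Det(g_{(0)})}+\ABM(g_{(1)})-\ABM(g_{(0)})-\frac{c_0}2 .
\end{equation}

\begin{prop}\label{small}
If $|g_{(1)}-g_{(0)}|=o(x^{am})$, then $F_{\rm tip}$ has constant term $0$.
\end{prop}

\begin{proof}
Here $|\alpha_u|=o(x^{am})$. Choose an even Schwartz function $\phi(y)\ge e^{-y^2}$ with compactly supported Fourier transform. For example, convolve the Gaussian with a nonnegative even function of that kind, and multiply by a constant. Apply (a) and Lemma \ref{trace} to $\phi(\sqrt tD)$, with $r\asymp\sqrt t$. They show that the trace of $e^{-t\Delta_u}$ over $x\le\sqrt t$ is $O(t^{-am/2})$. So this region contributes $o(1)$.

On $x\ge\sqrt t$ use \eqref{loc}, with the least $N>(m+1)/2$. The volume element is comparable to $x^{m-am}dx\,d{\rm vol}_W$. So the remainder contributes $\sqrt t\int_{\sqrt t}^lo(x^{-2})dx=o(1)$. By (c) the other terms have $2k\le m$, and their densities $o(x^{m-2k})dx$ are integrable at $0$. Extending their integrals down to $x=0$ costs $o(1)$, and leaves only negative powers of $t$.
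\end{proof}

For $\kappa=1$, take $g_{(0)}=g_\kappa$ and $g_{(1)}=\hat g$. Then \eqref{step} proves Theorem \ref{t2}.

For $\kappa<1$, the same step reduces the theorem to the case where $g_{(0)}=g_\kappa$ and $g_{(1)}=g_\kappa+\sum x^{\delta_i}h_i$ near $x=0$. We assume this from now on. Let $\mathcal E$ be the finite set of numbers $e\le0$ of the form (nonempty sum of the $\delta_i$) $-\,aj$, with $1\le j\le m$. Resonance means $0\in\mathcal E$.

\subsection{The expansion near the tip}
Let $\Lambda$ be $\tilde\Delta^{1/2}$ plus the harmonic projection, with orthonormal eigenforms $\psi_n$ and eigenvalues $\mu_n$. The following commutator expansion is in the spirit of \cite{CM}.

\begin{lem}\label{link}
Let $B_0,\dots,B_k$ be classical pseudodifferential operators of order $0$ on $W$. Let $f$ be smooth on $(0,\infty)^{k+1}$. Assume that $f$ and all its derivatives in the logarithms of the variables are bounded, and are $O((1+\mu)^{-m-1})$ at $(\mu,\dots,\mu)$. Put $n_{-1}=n_k$. For every $\varepsilon>0$, as $\hbar\to0$,
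\[
\sum_{n_0}\sum_{n_1,\dots,n_k}f(\hbar\mu_{n_0},\dots,\hbar\mu_{n_k})\prod_{j=0}^k\langle B_j\psi_{n_j},\psi_{n_{j-1}}\rangle=\sum_{j=1}^mC_j\hbar^{-j}+O(\hbar^{-\varepsilon}).
\]
Each $C_j$ is a combination of finitely many noncommutative residues independent of $f$, with coefficients depending only on $f$. The $C_j$ and the remainder are controlled by finitely many of the bounds on $f$. If some $B_j$ is smoothing, the sum is $O(\sup|f|)$ for any bounded $f$.
\end{lem}

\begin{proof}
Iterated commutators of $B_j$ with $\Lambda$ have order $0$. So the product of the matrix elements is $O(\mathfrak d^{-\infty})$, where $\mathfrak d=1+\sum|\mu_{n_j}-\mu_{n_{j-1}}|$. This gives the last assertion.

Expand $f$ by Taylor's formula in the variables $y_j=\log(\mu_{n_j}/\mu_{n_{j-1}})$, $1\le j\le k$. For every $i$ we have $|y_j|\le C\mathfrak d^2/\mu_{n_i}$. So the remainder of order $N$ contributes at most $C\sum\prod_i\mu_{n_i}^{-N/(k+1)}$, which is finite for $N>m(k+1)$.

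Multiplication by $y_j$ replaces $B_j$ with the classical operator $[B_j,\log\Lambda]$. Each Taylor term is therefore
\[
\Tr(B\phi(\hbar\Lambda))=\frac1{2\pi i}\int_{\Re s=m+1/2}\Big(\int_0^\infty\phi(\mu)\mu^{s-1}d\mu\Big)\hbar^{-s}\Tr(B\Lambda^{-s})\,ds,
\]
where $B$ is classical of order at most $0$ and $\phi$ is a derivative of $f$ on the diagonal. The inner integral is holomorphic for $0<\Re s<m+1$, and decreases rapidly on vertical lines. The function $\Tr(B\Lambda^{-s})$ has simple poles at integers $j\le m$, whose residues are noncommutative residues \cite{Wod}. It grows polynomially in vertical strips, because the symbol seminorms of $\Lambda^{-s}$ do \cite{Str}. Now move the contour to $\Re s=\varepsilon$.
\end{proof}

For small $r$ and $0<\tau\le1$ put
\[
\Phi(\tau,r)=\int_0^1\Str\big(\theta(x/r)\alpha_u\exp(-\tau r^2\Delta_{(r),u})\big)du .
\]
Call a function of $\tau$ \emph{local} if it is $\rk E$ times a finite sum $\sum f_i(\tau)\int_W\mathcal L_i$, where the $f_i$ are universal functions and the $\mathcal L_i$ are universal local densities in $g,h_1,\dots,h_I$. Universal objects may depend on $m$, $\kappa$, the $\delta_i$, the cutoff and the types of the blocks.

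\begin{lem}\label{inner}
There are universal $C,\delta>0$ and local functions $\phi_e$ such that
\[
\Phi(\tau,r)=\sum_{e\in\mathcal E}\phi_e(\tau)r^e+O(\tau^{-C}r^\delta).
\]
\end{lem}

\begin{proof}
Dilate to the unit cone over $(W,\hbar^{-2}g)$, where $\hbar=r^a$. In orthonormal frames its $L^2$ space is $L^2((0,1);\mathbb C^2)\otimes L^2\Omega(W;E)$, independently of $\hbar$. The operator $G$ is a pointwise analytic function of $\sum\varepsilon_ix^{\delta_i}h_i$, where $\varepsilon_i=ur^{\delta_i}$. Moreover $\alpha_u=\sum_ir^{\delta_i}G^{-1}\partial_{\varepsilon_i}G$. Write
\[
e^{-\tau\Delta_G}=\frac1{2\pi i}\int y^{-p}e^{\tau-\tau/y}R_G^p(y-R_G)^{-1}dy,
\]
the integral being over the boundary of $\{|\arg y|\le\pi/4,\ |y|\le2\}$. On this contour $\|(y-R_G)^{-1}\|\le C/|y|$. Any fixed power of $1/|y|$ costs only a power of $1/\tau$ after integration.

By \eqref{res} and Lemma \ref{trace}, every $\varepsilon$-derivative of $\Str(\theta G^{-1}\partial_{\varepsilon_i}G\,e^{-\tau\Delta_G})$ is $O(\tau^{-C}\hbar^{-m})$. So Taylor's formula of high enough order at $\varepsilon=0$ has an admissible remainder. Each Taylor term is $r$ raised to a nonempty sum of the $\delta_i$, times contour integrals of traces
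\[
\Tr(A_0N_0A_1N_1\cdots A_kN_k).
\]
Here $A_j$ is a bounded matrix function of $x$ tensored with a smooth bundle endomorphism on $W$. Each $N_j$ is one of the model operators $Q$, $K$, $K^*$, $(y-R_1)^{-1}$, and at least $2p$ of them are $K$ or $K^*$.

Let $V=\tilde d\Lambda^{-1}$, and let $\Pi_q$ be the projection onto the coexact $q$-forms of $W$. Both are classical of order $0$. The operator $N_j$ preserves the blocks. Its harmonic part is independent of $\hbar$ and smoothing on $W$. Its coexact part is a finite sum of terms $U\varrho(\hbar\Lambda)$. Here $U$ is one of $\Pi_q$, $V\Pi_q$, $\Pi_qV^*$, $V\Pi_qV^*$, and the radial operator $\varrho(\mu)$ is a matrix entry of $N_j$ on the block of eigenvalue $\mu^2$. So the trace is a finite sum of expressions as in Lemma \ref{link}, where $f$ is the trace of the product of the radial factors.

We check the hypotheses on $f$. Let $S$ multiply the components $\psi$ and $dx\wedge\psi$ of a block by $e^v$. The differentials of the blocks with parameters $\mu$ and $\mu e^v$ satisfy $d_{\mu e^v}=Sd_\mu S^{-1}$, domains included. Changing $\log\mu$ thus amounts to the change of inner product $G=S^2$. By \eqref{res}, all derivatives of $\varrho$ in $\log\mu$ are bounded by powers of $1/|y|$. For $K$ and $K^*$ they are also $O((1+\mu)^{-(m+1)/2p})$ in $\|\cdot\|_{2p}$, by Lemma \ref{trace}. H\"older's inequality gives the required bounds. Terms with a harmonic factor are bounded in $\hbar$, by the last assertion of Lemma \ref{link}.

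Now apply Lemma \ref{link} with $a\varepsilon<\min\delta_i$, and absorb the positive powers of $r$ in the remainder. The residues are integrals of local densities. They are proportional to $\rk E$, since all symbols act as the identity on $E$ in a flat unitary frame.
\end{proof}

\subsection{The constant term}
Let $t=\tau r^2$, and split $\theta(x/l)$ into $\theta(x/r)$ and $\theta(x/l)-\theta(x/r)$.

For the first part, cut off the Fourier transform of $e^{-ty^2}$ smoothly to $[-cr,cr]$. This changes the function by $O(\tau^N(1+r^2y^2)^{-p})$, for every $N$. By (a) and Lemma \ref{trace}, the first part of $F_{\rm tip}$ is $\Phi(\tau,r)+O(r^{-C}\tau^N)$, with $C$ independent of $N$.

For the second part use \eqref{loc}. With enough terms, the remainder is again $O(r^{-C}\tau^N)$. The function $x^{2k}v_k$ is smooth in $x^a,x^{\delta_1},\dots,x^{\delta_I}$, and vanishes when all the $x^{\delta_i}$ are set to zero. So the integral of $v_k$ over $\{x\}\times W$ and over $u$ is
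\[
x^{m-2k}\Big(\sum_{e\in\mathcal E}v_{k,e}x^e+O(x^\delta)\Big),
\]
with local constants $v_{k,e}$, and we may assume $\delta<1$. Integrate in $x$ and multiply by $t^{k-(m+1)/2}$. This gives local multiples of $\tau^{k-(m+1)/2}r^e$, an error $O(\tau^{-C}r^\delta)$, and, if $2k\le m$, a constant times $t^{k-(m+1)/2}$. A logarithm appears only when $e=2k-m-1$. Then $e<0$ by (c), and the term is a local multiple of $t^{e/2}(\log t-\log\tau)$.

Together with Lemma \ref{inner} we obtain, for each $N$, local functions $f_e$ such that
\begin{equation}\label{match}
F_{\rm tip}(t)=P(t)+\sum_{e\in\mathcal E}f_e(\tau)t^{e/2}+O(\tau^{-C}r^\delta+r^{-C}\tau^N).
\end{equation}
Here $P$ is a combination of negative powers of $t$, possibly multiplied by $\log t$, and $C,\delta$ do not depend on $N$.

Choose $L$ with $L\delta\ge C+1$, and then $N\ge CL+1$. For $t\asymp\tau^{2L+1}$ the error in \eqref{match} is $O(\tau)$. Let $\tau/2\le\tau'\le\tau$. Subtract the formulas \eqref{match} for $\tau$ and $\tau'$ at the times $t=2^i\tau^{2L+1}$, $0\le i<|\mathcal E|$, and invert the Vandermonde matrix $(2^{ie/2})$. This gives
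\[
f_e(\tau)-f_e(\tau')=O\big(\tau^{1-(2L+1)e/2}\big).
\]
Since $e\le0$, summation over dyadic values of $\tau$ shows that $f_e$ has a limit $c_e$ at $0$, attained at the same rate. Taking $\tau=t^{1/(2L+1)}$ in \eqref{match},
\[
F_{\rm tip}(t)=P(t)+\sum_{e\in\mathcal E}c_et^{e/2}+o(1).
\]

If $0\notin\mathcal E$, the constant term is zero. Otherwise it is $c_0=\lim_{\tau\to0}f_0(\tau)$. As functionals of $(W,g,h_1,\dots,h_I)$, the $f_0(\tau)/\rk E$ lie in a fixed finite dimensional space of local integrals. So does their pointwise limit. Hence $-c_0/2=\rk E\int_W\mathcal L$ for a universal local density $\mathcal L$, and \eqref{step} completes the proof of Theorem \ref{t2}.

\end{document}
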